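\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newcommand{\M}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\wt}{\widetilde}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\inn}{{\rm int}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\supp}{\mathop{\rm supp}}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\hfill$\Box$\medskip}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\title{Boundary Spectral Data and Distance Functions\\ on Riemannian Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

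\begin{document}
\maketitle

{\small Kirpichnikova and Kurylev proved that an admissible Riemannian
polyhedron, whose metric jumps across every interface, is determined by
its Neumann eigenvalues and the values of the eigenfunctions on an open
part of the boundary. We give a short proof, based on Tataru's local
unique continuation theorem and an elementary argument with distances.
It uses no Gaussian beams and needs no assumption on the jumps.}

\section{Introduction}\label{intro}

For a body made of one smooth material, uniqueness in the inverse
boundary spectral problem is well understood. The boundary control
method of Belishev \cite{Bel}, extended to Riemannian manifolds in
\cite{BelKur} and combined with Tataru's theorem \cite{Tat}, recovers a
compact manifold from spectral data on a part of its boundary, see
\cite{KatKur}, \cite{KKL}. The method has since been applied to some
singular spaces, such as limits of collapsing manifolds \cite{KLLY} and
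a class of spaces with a synthetic lower Ricci bound \cite{HL}.

A body made of several materials is harder to treat, since shortest
paths may run along an interface and branch off it. Isotropic piecewise
smooth wave speeds in $\mathbb R^n$ are recovered, under geometric
conditions, in \cite{CHKU}. For anisotropic media of unknown topology,
modelled by Riemannian polyhedra, uniqueness is due to Kirpichnikova and
Kurylev \cite{KK}. They build an isometry between two polyhedra one
simplex at a time. In doing so they must show that a face or a corner is
never reached in one polyhedron earlier than in the other. This is done
by reflecting Gaussian beams, and requires the metric to be singular
across the interfaces.

In this paper we prove their theorem without comparing the two
simplicial structures. Let $(\M,g)$ be a Riemannian polyhedron, that is,
a finite complex of $n$-simplices, each with its own smooth metric; see
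section \ref{prelim} for the precise conditions. Let $\la_k$ be the
eigenvalues of its Neumann Laplacian, repeated according to
multiplicity, and $\vp_k$ an orthonormal basis of eigenfunctions.

\begin{definition}
For a nonempty open $\Ga\subset\p\M$, the local boundary spectral data
(LBSD) are $\left(\Ga,\{\la_k,\vp_k|_\Ga\}_{k=1}^\infty\right)$.
\end{definition}

Objects belonging to a second polyhedron $(\tM,\wt g)$ carry a tilde.

\begin{definition}\label{equiv}
The LBSD of $\M$ and $\tM$ are equivalent if there is a homeomorphism
$\varkappa:\Ga\to\wt\Ga$ such that, after a unitary change of basis in
each eigenspace of $\tM$,
\begin{equation}\label{data}
\la_k=\wt\la_k,\qquad \vp_k|_\Ga=\wt\vp_k\circ\varkappa,\qquad k=1,2,\dots
\end{equation}
\end{definition}

\begin{theorem}\label{main}
If two admissible Riemannian polyhedra $(\M,g)$ and $(\tM,\wt g)$ have
equivalent LBSD, then there is an isometry of metric spaces
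$X:\M\to\tM$ with $X|_\Ga=\varkappa$.
\end{theorem}

Some comments are in order.
\begin{enumerate}
\item The main theorem of \cite{KK} assumes in addition that both
metrics jump at every point of every interface. Theorem \ref{main}
contains it. It also covers interfaces with ``holes'', across which the
metric is smooth in some places and not in others. That case is listed
as open in section 6.3 of \cite{KK}. (We refer throughout to the arXiv
version.)

\item The proof studies the unitary operator $U:\vp_k\mapsto\wt\vp_k$.
Let $G$ be the set of $x\in\M$ for which $U$ turns multiplication by
$d(x,\cdot)$ into multiplication by some continuous function on $\tM$.
The wave equation shows that $G$ contains $\Ga$, and contains every
point that is determined by its distances to the points of $G$. These
two properties force $G=\M$, by an argument that takes place in $\M$
alone. The same holds in $\tM$, and the isometry is read off at the end.

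\item Several ingredients are known. Proposition \ref{domain} is a form
of the approximate controllability on which the boundary control method
rests. Unique continuation through an interface appears in
\cite[section 5.1]{KK} and \cite{SU}; we prove the global statement we
need. The treatment of distance functions as multiplication operators
(``eikonals'') is due to Belishev \cite{BelEik}, see also \cite{BD},
\cite{BS}. In particular, \cite{BelEik} uses an operator algebra closed
under taking metric neighborhoods, and recovers the points of a generic
smooth manifold as maximal eikonals, with the operator norm as the
distance. Sections \ref{partners} and \ref{isometry} adapt these ideas.
What we add is the argument that $G=\M$, in which one lemma (Lemma
\ref{side}) serves to enter from the boundary, to move inside a simplex,
and to cross an interface.
\end{enumerate}

Section \ref{prelim} fixes the setting, and section \ref{waves} contains
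all that we need about waves. Theorem \ref{main} is proved in sections
\ref{first} and \ref{global}. Section \ref{further} describes the
isometry further. Apart from textbook material, the only result quoted
in the proof is Theorem \ref{tataru}.

\section{Preliminary constructions}\label{prelim}

\subsection{Admissible polyhedra}

The setting is that of \cite{KK}, see also \cite{EF}. Let $\M$ be a
finite simplicial complex which is the union of its closed $n$-simplices
$\Om_i$. We call the $(n-1)$-simplices \emph{faces}. Each face lies
either in two of the $\Om_i$, and is then an \emph{interface}, or in
one, and is then a \emph{boundary face}. The boundary faces make up
$\p\M$. Let $\M^\inn$ be the union of the open simplices $\Om_i^\inn$,
and $\M^\reg$ the union of $\M^\inn$ and the open faces. We assume that
$\M^\reg$ is path connected. Thus any two $n$-simplices are joined by a
chain in which neighbors share an interface.

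Each $\Om_i$ carries a Riemannian metric $g_i$, smooth up to
$\p\Om_i$. No relation between different $g_i$ is assumed. A path $\eta$
is \emph{admissible} if it is Lipschitz in barycentric coordinates, lies
in $\M^\inn$ for almost all values of the parameter, and is piecewise
smooth there. Its length is $\int|\dot\eta|_g\,dt$. (Absolute continuity
of paths is tacit in \cite{KK}; without it a path could slide along a
face at no cost.) The infimum of the lengths of admissible paths from
$x$ to $y$ is a metric $d(x,y)$. It induces the usual compact topology
of $\M$, and in $\Om_i^\inn$ it agrees locally with the Riemannian
distance.

\begin{definition}\label{admissible}
The polyhedron $(\M,g)$ is admissible if $d(x,y)$ is always the infimum
over those admissible paths which, except possibly for their endpoints,
lie in $\M^\reg$.
\end{definition}

For nonempty $V\subset\M$ and $x\in\M$ we write $d_V=d(\cdot,V)$ and
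$d_x=d(\cdot,x)$. These functions are Lipschitz on each simplex, and
$|\nabla d_V|\le1$ almost everywhere. By the triangle inequality,
\begin{equation}\label{sup}
\|d_x-d_y\|_\infty=d(x,y).
\end{equation}

\subsection{Normal coordinates}\label{normal}

Let $S$ be an open face, or a smooth hypersurface in some $\Om_i^\inn$,
and let $p\in S$. Near $p$ we use coordinates $(s,\si)$, where
$s\in\mathbb R^{n-1}$ are coordinates on $S$ and $\si$ is the signed
arclength along the geodesics normal to $S$. At an interface each side
uses its own metric, and at a boundary face only $\si\ge0$ occurs. On
either side of $S$ the length element is
$$
d\si^2+g_{\alpha\beta}(s,\si)\,ds^\alpha ds^\beta\ \ge\ d\si^2+c\,|ds|^2
$$
with some $c>0$. An almost shortest path between two points close to $p$
stays in the chart. So, for such points,
\begin{equation}\label{pyth}
d\big((s,\si),(s',\si')\big)^2\ \ge\ (\si-\si')^2+c\,|s-s'|^2,
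\quad\hbox{with equality if } s=s'.
\end{equation}
The equality is attained along the normal segment.

\subsection{The Laplacian}\label{laplace}

The space $H^1(\M)$ consists of the functions which belong to $H^1$ on
each $\Om_i$ and whose two traces agree on each interface. The Neumann
Laplacian $\Delta$ is the self-adjoint operator in $L^2(\M)$ associated
with the Dirichlet form on this space:
\begin{equation}\label{weak}
(-\Delta u,\psi)=\int_\M\langle\nabla u,\nabla\overline\psi\rangle_g\,dV_g,
\qquad u\in\mathcal D(\Delta),\quad\psi\in H^1(\M).
\end{equation}
The spectrum of $-\Delta$ is discrete, $0=\la_1<\la_2\le\dots$ We use
elliptic regularity only in $\M^\inn$ and at the open boundary faces. On
their union the $\vp_k$ are continuous, and an eigenfunction series
converges locally uniformly if it converges in the graph norm of every
power of $\Delta$.

\section{Waves near interfaces}\label{waves}

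\subsection{Waves on smooth manifolds}

Let $(N,h)$ be a connected smooth Riemannian manifold without boundary,
not necessarily complete. Let $v\in H^1_{\rm loc}(N\times(-T,T))$ be a
weak solution of $v_{tt}=\Delta_hv$.

\begin{theorem}[Tataru \cite{Tat}; see also {\cite[section 2.5]{KKL}}]
\label{tataru}
Let $\phi$ be a smooth real function near $(y,t)$, with $\phi=0$ and
$|\p_t\phi|<|\nabla_h\phi|$ at $(y,t)$. If $v$ vanishes on $\{\phi<0\}$
near $(y,t)$, then $(y,t)\notin\supp v$.
\end{theorem}

Denote by $\tau_v(x)$ the largest $r\in[0,T]$ for which
$\{x\}\times(-r,r)$ does not meet $\supp v$.

\begin{lemma}\label{smooth}
The function $\tau_v$ is $1$-Lipschitz on $(N,h)$.
\end{lemma}

\begin{proof}
Let $R$ be less than the injectivity radius at $p\in N$, and let
$d_h(x,p)<R$. It suffices to show that
$\tau_v(x)\ge\tau_v(p)-d_h(x,p)$, since nearby points can then be
interchanged and $d_h$ is a length metric.

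If this fails, there is $(x,t_0)\in\supp v$ with
$|t_0|+d_h(x,p)<\tau_v(p)$. Choose
$\theta\in C_0^\infty(-\tau_v(p),\tau_v(p))$ with $0\le\theta<R$,
$|\theta'|<1$ and $\theta(t_0)>d_h(x,p)$. The compact sets
$$
K_\mu=\{(y,t):\ t\in\supp\theta,\ d_h(y,p)\le\mu\,\theta(t)\},\qquad 0\le\mu\le1,
$$
increase with $\mu$. Take the least $\mu$ for which $K_\mu$ meets
$\supp v$, and let $(y,t)$ be a common point. Then $y\ne p$, because
$|t|<\tau_v(p)$. Hence $\phi=d_h(\cdot,p)-\mu\theta$ is smooth near
$(y,t)$, with $|\p_t\phi|<1=|\nabla_h\phi|$. By the minimality of $\mu$,
the set $\{\phi<0\}$ misses $\supp v$, and so $\phi(y,t)=0$. This
contradicts Theorem \ref{tataru}.
\end{proof}

\subsection{Waves on a polyhedron}\label{polywaves}

In this subsection $\M$ is admissible, and $V$ is a nonempty open subset
either of $\M$ or of $\p\M\cap\M^\reg$.

\begin{lemma}\label{ucp}
Let $u\in C^\infty(\mathbb R;\mathcal D(\Delta))$ satisfy
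$u_{tt}=\Delta u$ and vanish on $V\times(-T,T)$. Then $u(0)=0$ almost
everywhere on $\{d_V<T\}$.
\end{lemma}

\begin{proof}
Let $\tau_i$ be the function of Lemma \ref{smooth} for the restriction
of $u$ to $\Om_i^\inn\times(-T,T)$. It extends to a Lipschitz function
on $\Om_i$. Let $p$ lie in an open face $\ga$ of $\Om_i$, and let
$0<r\le T$. We claim:

\smallskip\noindent
$(*)$\ \emph{Suppose that, near $p$ and for $|t|<r$, the wave $u$
vanishes on $\ga$, and also beyond $\ga$ if $\ga$ is an interface. Then
$\tau_i(p)\ge r$.}
\smallskip

Indeed, view $\Om_i$ as a subset of $\mathbb R^n$ and extend $g_i$
smoothly to a small ball $N$ about $p$. For $|t|<r$ put $v=u$ on
$N\cap\Om_i$ and $v=0$ on $N\setminus\Om_i$. Then $v\in H^1$, since the
trace of $u$ on $\ga$ is zero. If $\psi\in C_0^\infty(N)$, then
$\psi|_{N\cap\Om_i}$ extends to an element of $H^1(\M)$ supported near
$p$ (by reflection, if $\ga$ is an interface). For this test function
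only $\Om_i$ contributes to (\ref{weak}). So $v$ is a weak solution of
the wave equation on $N\times(-r,r)$. We have $\tau_v=r$ on
$N\setminus\Om_i$ and $\tau_v\le\tau_i$ on $N\cap\Om_i^\inn$. As
$\tau_v$ is continuous by Lemma \ref{smooth}, $(*)$ follows.

If $\ga$ is an interface between $\Om_i$ and $\Om_j$, then $(*)$ applies
to every positive $r<\tau_j(p)$. Thus $\tau_i(p)\ge\tau_j(p)$, and by
symmetry they are equal. The $\tau_i$ therefore form one locally
Lipschitz function $\tau$ on $\M^\reg$, which is locally $1$-Lipschitz
in $\M^\inn$. Integrating along admissible paths in $\M^\reg$ and using
Definition \ref{admissible}, we get
$$
|\tau(x)-\tau(y)|\le d(x,y),\qquad x,y\in\M^\reg.
$$
Moreover $\tau=T$ on $V\cap\M^\reg$; for $V\subset\p\M$ this is $(*)$
again. Since $V\cap\M^\reg$ is dense in $V$, we obtain $\tau\ge T-d_V$.
Finally, $u(0)$ vanishes near each $x\in\M^\inn$ with $\tau(x)>0$.
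\end{proof}

Put $C(t)=\cos(t\sqrt{-\Delta})$. For $\chi\in C_0^\infty(\mathbb R)$
and $f\in L^2(\M)$ define
\begin{equation}\label{W}
W_\chi f=\int\chi(t)\,C(t)f\,dt
=\sum_k\Big(\int\chi(t)\cos(t\sqrt{\la_k})\,dt\Big)(f,\vp_k)\,\vp_k .
\end{equation}
The integrals in the sum decay faster than any power of $\la_k$. By
section \ref{laplace}, the series converges locally uniformly in
$\M^\inn$ and up to the open boundary faces.

\begin{proposition}\label{domain}
For $f\in L^2(\M)$ and $r>0$ the following are equivalent:
\begin{enumerate}
\item[(a)] $f=0$ almost everywhere on $\{d_V<r\}$;
\item[(b)] $W_\chi f=0$ on $V$ for all $\chi\in C_0^\infty(-r,r)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). This is finite speed of propagation, which we check
by the usual weighted energy estimate. First let $f$ be a finite
combination of eigenfunctions. Put $w(t)=\int_0^tC(t')f\,dt'$ and, for
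$\mu>0$,
$$
E(t)=\int_\M e^{-2\mu d_V}\big(|w_t|^2+|\nabla w|^2\big)\,dV_g .
$$
Using (\ref{weak}) with $\psi=e^{-2\mu d_V}w_t$, we find
$$
|E'|=4\mu\,\Big|\,{\rm Re}\int_\M e^{-2\mu d_V}\,\overline{w_t}\,
\langle\nabla w,\nabla d_V\rangle_g\,dV_g\Big|\le2\mu E .
$$
Hence $\|e^{-\mu d_V}C(t)f\|\le e^{\mu|t|}\|e^{-\mu d_V}f\|$, and by
density this holds for all $f\in L^2(\M)$. Under (a) it gives
$\|e^{\mu(r-|t|-d_V)}C(t)f\|\le\|f\|$. Letting $\mu\to\infty$, we see
that $C(t)f=0$ on $\{d_V<r-|t|\}$. So $W_\chi f$ vanishes in a
neighborhood of $V$ in $\M$.

(b)$\Rightarrow$(a). Let $0<\ve<r$, $\chi\in C_0^\infty(-\ve,\ve)$ and
$u(t)=C(t)W_\chi f$. By the product formula for cosines,
$u(t)=W_{\chi_t}f$ with $2\chi_t=\chi(\cdot-t)+\chi(\cdot+t)$. Thus $u$
vanishes on $V$ for $|t|<r-\ve$. Lemma \ref{ucp} gives $W_\chi f=0$ on
$\{d_V<r-\ve\}$. Now let $\ve\to0$, with $\chi$ an approximate identity.
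\end{proof}

\section{Distance functions and the first simplex}\label{first}

\subsection{Partners}\label{partners}

We turn to Theorem \ref{main}. Replace $\Ga$ by its dense open subset
$\Ga\cap\M^\reg\cap\varkappa^{-1}(\wt\Ga\cap\tM^\reg)$, and $\wt\Ga$ by
the image of this subset. By continuity it is enough to prove
$X=\varkappa$ there. Choose the bases as in (\ref{data}), and let
$U:L^2(\M)\to L^2(\tM)$ be the unitary operator with $U\vp_k=\wt\vp_k$.
By (\ref{data}) and (\ref{W}),
\begin{equation}\label{UW}
UW_\chi f=\wt W_\chi Uf,\qquad
(W_\chi f)|_\Ga=(\wt W_\chi Uf)\circ\varkappa .
\end{equation}

Call real continuous functions $a$ on $\M$ and $\wt a$ on $\tM$
\emph{partners}, and write $a\sim\wt a$, if
$$
U(af)=\wt a\,Uf\qquad\hbox{for all } f\in L^2(\M).
$$
Multiplication by $a$ is a self-adjoint operator. Its spectrum is the
range of $a$, and its spectral projection for $(-\infty,r)$ is
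multiplication by the indicator of $\{a<r\}$. This gives three
properties.
\begin{description}
\item[(P1)] We have $1\sim1$, and the relation $\sim$ is preserved by
real linear combinations and products.
\item[(P2)] Partners have the same range. Applied to differences, this
shows that $\sim$ preserves inequalities and uniform distances. In
particular a partner is unique, and $\sim$ passes to uniform limits.
\item[(P3)] We have $a\sim\wt a$ if and only if, for all $r\in\mathbb R$
and $f\in L^2(\M)$,
$$
f=0\ \hbox{ a.e. on }\{a<r\}\quad\Longleftrightarrow\quad
Uf=0\ \hbox{ a.e. on }\{\wt a<r\}.
$$
\end{description}

\begin{lemma}\label{dist}
\begin{enumerate}
\item[(i)] If $z\in\Ga$, then $d_z\sim\wt d_{\varkappa(z)}$.
\item[(ii)] If $a\sim\wt a$ and $\min a=0$, then
$d_Z\sim\wt d_{\wt Z}$, where $Z$ and $\wt Z$ are the zero sets of $a$
and $\wt a$.
\end{enumerate}
\end{lemma}

\begin{proof}
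Let $\ve>0$. In case (i) take $V=\Ga\cap\{d_z<\ve\}$ and
$\wt V=\varkappa(V)$. In case (ii) take $V=\{a<\ve\}$ and
$\wt V=\{\wt a<\ve\}$, noting that $\min\wt a=0$ by (P2). In both cases,
for all $f$ and $\chi$,
$$
W_\chi f=0\ \hbox{ on }V\quad\Longleftrightarrow\quad
\wt W_\chi Uf=0\ \hbox{ on }\wt V .
$$
In case (i) this is the second identity in (\ref{UW}). In case (ii) it
is the first one, together with (P3). Proposition \ref{domain}, applied
on both polyhedra, and (P3) now give $d_V\sim\wt d_{\wt V}$. As
$\ve\to0$, these functions converge uniformly to the ones in the
statement, by the continuity of $\varkappa$ in (i) and by compactness in
(ii).
\end{proof}

Let
$$
G=\{x\in\M:\ d_x\ \hbox{has a partner}\}.
$$
This set contains $\Ga$ by Lemma \ref{dist}(i), and it is closed by
(\ref{sup}) and (P2).

\begin{corollary}\label{tri}
Let $y\in\M$. Suppose that no point $y'\ne y$ satisfies
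$d(y',z)=d(y,z)$ for all $z\in G$. Then $y\in G$.
\end{corollary}

\begin{proof}
Let $z_j$ be a dense sequence in $G$. By (P1) and (P2), the function
$$
a=\sum_j2^{-j}\big(d_{z_j}-d(y,z_j)\big)^2
$$
has a partner. Its zero set is $\{y\}$, so Lemma \ref{dist}(ii) applies.
\end{proof}

\subsection{Filling a simplex}

Denote by $G^\circ$ the interior of $G$ in $\M$.

\begin{lemma}\label{side}
Let $p\in S$ and $(s,\si)$ be as in section \ref{normal}. If all points
near $p$ with $\si\le0$ belong to $G$, then $p\in G^\circ$.
\end{lemma}

\begin{proof}
Let $y=(s,\si)$ be close to $p$, with $\si>0$. Suppose that $y'$ has the
same distances to the points of $G$ as $y$. By Corollary \ref{tri} it
suffices to show that $y'=y$.

If $y'\in G$, then $d(y,y')=d(y',y')=0$. So assume $y'\notin G$. Since
$d(y',p)=d(y,p)$, the point $y'$ is also close to $p$, and therefore
$y'=(s',\si')$ with $\si'>0$. The points $z=(s,0)$ and $z'=(s',0)$ lie
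in $G$. By (\ref{pyth}),
\begin{align*}
\si^2&=d(y,z)^2=d(y',z)^2\ \ge\ \si'^2+c\,|s-s'|^2,\\
\si'^2&=d(y',z')^2=d(y,z')^2\ \ge\ \si^2+c\,|s-s'|^2 .
\end{align*}
Adding these gives $s=s'$, and then $\si=\si'$.
\end{proof}

\begin{lemma}\label{simplex}
If $G^\circ$ meets $\Om_i$, then $\Om_i\subset G$.
\end{lemma}

\begin{proof}
The open set $G^\circ$ meets $\Om_i^\inn$. As $G$ is closed, it suffices
to show that $\Om_i^\inn\subset G^\circ$. Otherwise $G^\circ$ has a
boundary point in the connected set $\Om_i^\inn$. Take $o\in G^\circ$
close to this point. Then $r=d(o,\M\setminus G^\circ)$ is positive and
small, so the closed ball of radius $r$ about $o$ is a geodesic ball in
$\Om_i^\inn$ with smooth boundary $S$. This ball lies in $G$, and $S$
contains a point $p\notin G^\circ$. That contradicts Lemma \ref{side}.
\end{proof}

Lemma \ref{side}, applied to a boundary face, gives $\Ga\subset G^\circ$.
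By Lemma \ref{simplex}, $G$ contains an $n$-simplex.

\section{The global isometry}\label{global}

\subsection{Crossing the interfaces}

Suppose that $\Om_i\subset G$ and that $\Om_j$ shares an interface with
$\Om_i$. By Lemma \ref{side} the open interface lies in $G^\circ$, so
$\Om_j\subset G$ by Lemma \ref{simplex}. Since any two $n$-simplices are
joined by a chain, $G=\M$.

The hypotheses are symmetric in the two polyhedra, with $U$ replaced by
$U^{-1}$. Hence every $d_x$, $x\in\M$, and every $\wt d_{\wt x}$,
$\wt x\in\tM$, has a partner.

\subsection{Identification of points}\label{isometry}

Let $x\in\M$. By Lemma \ref{dist}(ii), the partner of $d_x$ is
$\wt d_{\wt Z}$ for a nonempty set $\wt Z\subset\tM$. Pick
$\wt x\in\wt Z$, and let $b$ be the partner of $\wt d_{\wt x}$. Since
$\wt d_{\wt x}\ge\wt d_{\wt Z}$, property (P2) gives $b\ge d_x$ and
$\min b=0$. So the zero set of $b$ is $\{x\}$, and Lemma \ref{dist}(ii)
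yields
$$
d_x\sim\wt d_{\wt x}.
$$
Partners are unique, so this defines a map $X:x\mapsto\wt x$. It is onto
by symmetry, and $X|_\Ga=\varkappa$ by Lemma \ref{dist}(i). Finally, by
(\ref{sup}) and (P2),
$$
d(x,y)=\|d_x-d_y\|_\infty=\|\wt d_{X(x)}-\wt d_{X(y)}\|_\infty
=\wt d\big(X(x),X(y)\big).
$$
This proves Theorem \ref{main}. \hfill$\Box$

\section{Further remarks}\label{further}

The isometry constructed in \cite{KK} also matches the eigenfunctions
and the simplices. Both properties can be deduced afterwards.

\subsection{Eigenfunctions}

By the Stone--Weierstrass theorem, the functions $d_x$ and the constants
generate a dense subalgebra of the real continuous functions on $\M$.
Hence $a\sim a\circ X^{-1}$ for every such function $a$. The constants
$\vp_1$ and $\wt\vp_1$ are equal by (\ref{data}), so $U1=1$ and
$Ua=a\circ X^{-1}$. As $U$ is unitary, $X$ preserves volume and
$Uf=f\circ X^{-1}$ for all $f\in L^2(\M)$. In particular
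$\vp_k=\wt\vp_k\circ X$.

\subsection{Simplices}

Without an assumption on the jumps the triangulation cannot be
recovered, since a simplex may be subdivided without changing the data.
Under the assumption of \cite{KK} it is recovered.

\begin{proposition}
Suppose that, at every point of every interface of $\M$ and $\tM$, the
metrics induced on the interface from its two sides differ. Then $X$
maps each $\Om_i^\inn$ onto some $\wt\Om_j^\inn$ by a smooth Riemannian
isometry.
\end{proposition}

\begin{proof}
On $\M^\inn\cap X^{-1}(\tM^\inn)$ the map $X$ is a smooth Riemannian
isometry, by the Myers--Steenrod theorem \cite{MS} that a distance
preserving bijection between Riemannian manifolds is one. By symmetry
it is enough to show that $X^{-1}(\tM^\inn)\subset\M^\inn$; then $X$
matches the components of $\M^\inn$ and $\tM^\inn$.

Otherwise the open set $X^{-1}(\tM^\inn)$ contains a point $p$ of an
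open face $\ga$. By invariance of domain, $\ga$ is an interface, say
between $\Om_-$ and $\Om_+$. Take $o\in\Om_+^\inn$ close to $p$ on the
normal geodesic from $p$. The geodesics from $o$ to the points of
$\Om_+$ near $p$ stay in $\Om_+^\inn$ until their endpoints. So near $p$
we have $X=\exp_{X(o)}\circ\,dX_o\circ\exp_o^{-1}$ on $\Om_+$, and
$X|_{\Om_+}$ is smooth up to $\ga$. The same holds for $\Om_-$. Both
induced metrics on $\ga$ then equal $(X|_\ga)^*\wt g$ at $p$, a
contradiction.
\end{proof}

\subsection{Open problems}

Our argument is qualitative. It does not address the other two
questions raised in section 6.3 of \cite{KK}, namely reconstruction in
finitely many steps and stability.

\end{document}
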